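# Critical size homogenization of quasilinear elliptic equations: particles of general shape and the optimal rate of convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $p$-Laplace equation in a domain containing an $\varepsilon$-periodic array of particles of critical size. The reaction on their boundary is given by a maximal monotone graph $\sigma$. We identify the strange term for every $1<p\le n$, every Lipschitz shape and every $\sigma$. The homogenization error, in $L^p$ and (with a corrector) in $W^{1,p}$, is at most
$$C\varepsilon^{\theta}\|f\|_{L^{p'}}^{1/(p-1)},\qquad \theta=\min\Big\{1,\frac1{p-1}\Big\},$$
where $f$ is the source and $C$ does not depend on $\sigma$. For every $p$, the exponent is optimal in both norms.

## Introduction

When catalytic particles have critical size, the macroscopic reaction differs from the microscopic one. The thesis [GC17] characterizes this *strange term* in two situations:

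- balls, with $1<p<n$ and any maximal monotone graph (Theorem 1.9 there);
- general shapes, with $p=2$, $n\ge3$ and a Hölder kinetic (Theorem 1.11 there).

Both theorems give weak convergence, without a rate. Our aim is to treat all shapes, all graphs and all exponents that have a critical size in a single statement, and to find the exact order of the error.

Sections 1 and 2 present the problem and its literature, and Section 3 states the results. The upper bound is proved in Sections 4–7 and its optimality in Section 8.

**A comment on the notation.** We write $\langle w\rangle_U$ for the mean of $w$ over $U$, $\omega_n$ for the area of the unit sphere, and $A(q)=|q|^{p-2}q$. The constants $c,C>0$ never depend on $\varepsilon$, and $X\simeq X'$ means $cX\le X'\le CX$.

## 1 Formulation of the microscopic problem

### 1.1 Open domain with particles

Let $n\ge2$ and $1<p\le n$, and let $\Omega\subset\mathbb R^n$ be a bounded domain of class $C^{1,1}$. Let $Y=(-\frac12,\frac12)^n$. The shape of the particles is a nonempty Lipschitz open set $G_0\Subset Y$ such that $\mathbb R^n\setminus\overline{G_0}$ is connected. Given $C_0>0$, the critical scales are
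$$a_\varepsilon=\begin{cases}C_0\,\varepsilon^{\frac n{n-p}}&p<n,\\ \varepsilon\exp\big(-C_0\,\varepsilon^{-\frac n{n-1}}\big)&p=n,\end{cases}\qquad \beta(\varepsilon)=\varepsilon^na_\varepsilon^{1-n}.$$
There is no critical size for $p>n$ (see [GC17, Section 1.4.8]). We set
$$Y^j=\varepsilon j+\varepsilon Y,\qquad G^j=\varepsilon j+a_\varepsilon G_0,\qquad B^j=B(\varepsilon j,\varepsilon/4),\qquad \Upsilon_\varepsilon=\{j\in\mathbb Z^n:\overline{Y^j}\subset\Omega\},$$
$$\Omega_\varepsilon=\Omega\setminus\bigcup_j\overline{G^j},\qquad S_\varepsilon=\bigcup_j\partial G^j,\qquad \Omega_\varepsilon^\circ=\Omega\setminus\bigcup_j\overline{B^j}.$$
Unless otherwise stated, $j$ runs over $\Upsilon_\varepsilon$. We also use the ball $\frac12B^j=B(\varepsilon j,\varepsilon/8)$ and the annulus $T^j=B^j\setminus\overline{\frac12B^j}$. We put $R=\sqrt n$ and assume that $\varepsilon\le1$ and $Ra_\varepsilon\le\varepsilon/64$.

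### 1.2 Governing equation

Let $\sigma$ be a maximal monotone graph of $\mathbb R^2$ with $0\in\sigma(0)$, and let $f\in L^{p'}(\Omega)$. We consider
$$\begin{cases}-\Delta_pu_\varepsilon=f&\Omega_\varepsilon,\\ \partial_{\nu_p}u_\varepsilon+\beta(\varepsilon)\sigma(u_\varepsilon)\ni0&S_\varepsilon,\\ u_\varepsilon=0&\partial\Omega,\end{cases}\tag{1.1}$$
where $\partial_{\nu_p}u=A(\nabla u)\cdot\nu$. This covers the Dirichlet, Signorini and Robin conditions, as well as root type and zero order kinetics.

Write $\sigma=\partial\Psi$, with $\Psi:\mathbb R\to[0,+\infty]$ convex, lower semicontinuous and $\Psi(0)=0$. By the solution of (1.1) we mean the unique minimizer of
$$J_\varepsilon(w)=\frac1p\int_{\Omega_\varepsilon}|\nabla w|^p+\beta(\varepsilon)\int_{S_\varepsilon}\Psi(w)-\int_{\Omega_\varepsilon}fw$$
in the space $W^{1,p}(\Omega_\varepsilon,\partial\Omega)$ of Sobolev functions that vanish on $\partial\Omega$.

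## 2 Literature review of our problem

**Identification of the strange term.** The Dirichlet case goes back to Marchenko and Khruslov [MK64] and to Cioranescu and Murat [CM97]. For nonlinear energies with Dirichlet holes, see [AB02] and, in the random setting, [SZZ23].

For $p=2$, Robin conditions were studied by Brillard [Bri88], where a capacity type minimum like (3.1) below already appears, and by Kaizu [Kai89]. Goncharenko [Gon97] found the functional equation satisfied by the strange term of a ball. The two theorems of [GC17] quoted above come from [DGCPS19] and [DGCSZ17]. General shapes with $p=2$ are also treated in [ZS20], and the case $p=n$ in [PS15]. The monograph [DGCS21] surveys the subject.

**Rates of convergence.** The closest results concern $p=2$. Khrabustovskyi and Plum [KP21] obtain estimates that are uniform in $f\in L^2$, for balls and linear Robin conditions. Borisov [Bor22] obtains the rate $\varepsilon$ in $H^1$, and shows that it is sharp, for $C^2$ holes of general shape. He allows non-periodic perforations and variable coefficients, which we do not. His boundary conditions, however, are to leading order either linear or of Dirichlet type, so his strange term is linear.

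We know of no optimal rate for $p\neq2$, and of no estimate that is uniform over maximal monotone graphs.

## 3 Homogenization of the critical case

### 3.1 The strange term

For $p<n$ we define
$$\Phi(s)=\min_w\Big\{\frac{C_0^{n-p}}p\int_{\mathbb R^n\setminus G_0}|\nabla w|^p+\int_{\partial G_0}\Psi(s-w)\Big\},\tag{3.1}$$
where $w$ ranges over the functions in $L^{\frac{np}{n-p}}(\mathbb R^n\setminus\overline{G_0})$ with gradient in $L^p$. For $p=n$ we define
$$\Phi(s)=\min_{r\in\mathbb R}\Big\{\frac\kappa p|s-r|^p+|\partial G_0|\Psi(r)\Big\},\qquad \kappa=\omega_nC_0^{1-n}.\tag{3.2}$$
We will see that $\Phi$ is convex and $C^1$. The strange term is $H=\Phi'$, and $u\in W_0^{1,p}(\Omega)$ denotes the unique weak solution of
$$\begin{cases}-\Delta_pu+H(u)=f&\Omega,\\u=0&\partial\Omega.\end{cases}\tag{3.3}$$

**Remark 3.1.** If $G_0$ is a ball and $p<n$, the minimizer in (3.1) is radial. Then (3.2) holds with $\kappa=C_0^{n-p}\operatorname{cap}_p(G_0)$. Whenever (3.2) holds,
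$$H(s)=\kappa A(s-r),\qquad\text{where }\ \kappa A(s-r)\in|\partial G_0|\,\sigma(r).\tag{3.4}$$
Up to normalization, this is the functional equation of [DGCPS19]. For $p=2<n$, the Euler–Lagrange equation of (3.1) is the exterior problem of [DGCSZ17].

### 3.2 The corrector

Let $B=B(0,\varepsilon/4)$ and $G=a_\varepsilon G_0$. For $s\in\mathbb R$ and $\xi\in\mathbb R^n$ we consider the cell problem
$$E(s,\xi)=\min\big\{\mathcal E(w):\ w=s+\xi\cdot x\text{ on }\partial B\big\},\qquad \mathcal E(w)=\frac1p\int_{B\setminus G}|\nabla w|^p+\beta(\varepsilon)\int_{\partial G}\Psi(w).$$
We write its minimizer as $v_{s,\xi}=s+\xi\cdot x+z_{s,\xi}$. Set
$$s_j=\langle u\rangle_{Y^j},\qquad\xi_j=\langle\nabla u\rangle_{Y^j},\qquad \ell_j(x)=s_j+\xi_j\cdot(x-\varepsilon j).$$
The corrector is $z_\varepsilon(x)=z_{s_j,\xi_j}(x-\varepsilon j)$ in $B^j\setminus\overline{G^j}$, and $z_\varepsilon=0$ in $\Omega_\varepsilon^\circ$. It depends on $\nabla u$ as well as on $u$, since for $p\ne2$ the field of a particle cannot simply be added to the ambient field.

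### 3.3 Convergence and its rate

**Theorem 3.1.** *Let $1<p\le n$ and $\theta=\min\{1,\frac1{p-1}\}$. There exist $\varepsilon_0,C>0$, depending only on $n,p,\Omega,G_0,C_0$, such that for all $\varepsilon\le\varepsilon_0$, all $\sigma$ and all $f\in L^{p'}(\Omega)$*
$$\|u_\varepsilon-u\|_{L^p(\Omega_\varepsilon)}+\|\nabla(u_\varepsilon-u-z_\varepsilon)\|_{L^p(\Omega_\varepsilon)}\le C\varepsilon^\theta\|f\|_{L^{p'}(\Omega)}^{\frac1{p-1}}.\tag{3.5}$$

In particular, for fixed data, any extension of $u_\varepsilon$ that is bounded in $W_0^{1,p}(\Omega)$ converges weakly to $u$. Thus Theorem 3.1 contains Theorems 1.9 and 1.11 of [GC17]. Since $C$ does not depend on $\sigma$, any other coefficient $\beta(\varepsilon)$ can be absorbed into the graph; $H$ then depends on $\varepsilon$.

The lower bounds are stated in $\Omega_\varepsilon^\circ$. Hence no other corrector supported in the balls $B^j$ can improve the rate.

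**Theorem 3.2.** *Let $1<p\le n$.*

*i) For every $G_0$ and every $\sigma\not\equiv0$ there exist $f\in L^\infty(\Omega)$ and $c>0$ such that, for all small $\varepsilon$,*
$$\|\nabla(u_\varepsilon-u)\|_{L^p(\Omega_\varepsilon^\circ)}\ge c\,\varepsilon^\theta.$$

*ii) Let $G_0$ be arbitrary if $p>2$, and a ball centered at $0$ if $p\le2$. There exists $c>0$ such that, for every small $\varepsilon$, some $\sigma$ and some $f\ne0$ satisfy*
$$\|u_\varepsilon-u\|_{L^1(\Omega_\varepsilon^\circ)}\ge c\,\varepsilon^\theta\|f\|_{L^{p'}(\Omega)}^{\frac1{p-1}}.$$

**Remark 3.2.** The data in ii) depend on $\varepsilon$. So ii) shows that the uniform $L^p$ estimate is optimal, but it does not exclude a faster $L^p$ rate for particular fixed data.

## 4 Some auxiliary results

Let $m=\max\{2,p\}$, so that $m'=1+\theta=\min\{2,p'\}$ and $m'/m=\theta$. Define
$$D(q,\tilde q)=(|q|+|\tilde q|)^{p-2}|q-\tilde q|^2,\qquad\varphi_\alpha(t)=\int_0^t(\alpha+r)^{p-2}r\,dr\quad(\alpha\ge0).$$
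The following inequalities are standard (see [DE08]), with constants depending only on $p$:
$$D(q,\tilde q)\simeq\varphi_{|q|}(|q-\tilde q|)\simeq(A(q)-A(\tilde q))\cdot(q-\tilde q)\simeq\tfrac1p|\tilde q|^p-\tfrac1p|q|^p-A(q)\cdot(\tilde q-q),\tag{4.1}$$
$$|A(q)-A(\tilde q)|\simeq\varphi'_{|q|}(|q-\tilde q|),\qquad D(q_1,q_3)\le C\big(D(q_1,q_2)+D(q_2,q_3)\big).\tag{4.2}$$
The function $\varphi_\alpha$ is convex and satisfies
$$\varphi_\alpha(t)\simeq t\varphi_\alpha'(t),\qquad \varphi_\alpha'(\lambda t)\le\lambda^{m-1}\varphi'_\alpha(t)\quad(\lambda\ge1).\tag{4.3}$$
Young's inequality reads $\varphi_\alpha'(s)t\le\mu\varphi_\alpha(t)+C_\mu\varphi_\alpha(s)$ for every $\mu>0$. It also holds with $\mu$ and $C_\mu$ exchanged. For vector fields, Hölder's inequality gives
$$\|q-\tilde q\|_{L^p}^m\le C\big(\|q\|_{L^p}+\|\tilde q\|_{L^p}\big)^{m-p}\int D(q,\tilde q).\tag{4.4}$$

Rescaling an extension operator of the Lipschitz domain $B(0,R)\setminus\overline{G_0}$, we can extend functions into each particle with a uniform bound on the $L^p$ norm of the gradient (see [GC17, Section 1.4.5]). Therefore
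$$\|w\|_{L^p(\Omega_\varepsilon)}\le C\|\nabla w\|_{L^p(\Omega_\varepsilon)},\qquad \|w-k\|_{L^p(B^j\setminus G^j)}\le C\varepsilon\|\nabla w\|_{L^p(B^j\setminus G^j)}.\tag{4.5}$$
In the first inequality $w=0$ on $\partial\Omega$. In the second, either $k=\langle w\rangle_{T^j}$, or $k=0$ and $w=0$ on $\partial B^j$.

If $U=Y^j$ or $U=T^j$, then $|w(x)-\langle w\rangle_U|\le C\int_U|x-y|^{1-n}|\nabla w(y)|\,dy$. By Jensen's inequality, uniformly in $\alpha$,
$$\int_U\varphi_\alpha\Big(\frac{|w-\langle w\rangle_U|}\varepsilon\Big)\le C\int_U\varphi_\alpha(|\nabla w|).\tag{4.6}$$

**Lemma 4.1.** *The function $\Phi$ is convex and $C^1$. Moreover $0\le\Phi(s)\le C|s|^p$ and $|H(s)|\le C|s|^{p-1}$, with $C$ independent of $\sigma$.*

*Proof.* The expressions minimized in (3.1) and (3.2) are jointly convex, so $\Phi$ is convex. Fix $\zeta\in C_c^\infty(B(0,2R))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,R)$. The choice $w=s\zeta$ (or $r=0$) bounds $\Phi$, and convexity then bounds its subgradients.

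Let $w_s$ be optimal at $s$. The competitor $w_s+(t-s)\zeta$ at $t$ has the same boundary term; in (3.2) we keep the same $r$. Hence $\Phi$ is touched from above at $s$ by a differentiable function. Being convex, $\Phi$ is differentiable at $s$. ∎

## 5 The cell problem

The constants in this section do not depend on $\sigma$, $s$ or $\xi$.

### 5.1 Behaviour of the energy

**Lemma 5.1.** $|\varepsilon^{-n}E(s,0)-\Phi(s)|\le C\varepsilon^{p'}|s|^p$.

*Proof.* Replacing $\Psi$ by $\Psi(-\,\cdot)$ if necessary, we assume $s>0$. Let $\rho=\varepsilon/(4a_\varepsilon)$. After rescaling,
$$\varepsilon^{-n}E(s,0)=\min\Big\{\frac{a_\varepsilon^{n-p}}{p\,\varepsilon^n}\int_{B(0,\rho)\setminus G_0}|\nabla w|^p+\int_{\partial G_0}\Psi(s-w):\ w=0\text{ on }\partial B(0,\rho)\Big\}.$$

*Case $p<n$.* Extension by zero shows that $\Phi(s)\le\varepsilon^{-n}E(s,0)$. Let $w_s$ be the minimizer in (3.1). Then $\|\nabla w_s\|_{L^p}\le Cs$ and, by truncation, $0\le w_s\le s$. Comparison with $s(R/|y|)^{\frac{n-p}{p-1}}$ gives $w_s\le k:=Cs\varepsilon^{p'}$ for $|y|\ge\rho$.

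With $\zeta$ as in Lemma 4.1, the function $w=\min\{s,(w_s-k)_++k\zeta\}$ is admissible. On $\partial G_0$ we have $0\le s-w\le s-w_s$, so the boundary term does not increase. Also $\|\nabla w\|_{L^p}\le\|\nabla w_s\|_{L^p}+Ck$. Hence the energy increases by at most $Cs^{p-1}k$.

*Case $p=n$.* Let $L=\log(\rho/R)=C_0\varepsilon^{-n'}+O(1)$. Then
$$\varepsilon^{-n}\omega_n(L+O(1))^{1-n}=\kappa\big(1+O(\varepsilon^{n'})\big).$$
For the upper bound, take $w=(s-r)\min\{1,L^{-1}\log(\rho/|y|)\}$, with $r\in[0,s]$ optimal in (3.2).

For the lower bound, let $w$ be admissible and $r=\langle s-w\rangle_{\partial G_0}$. By Jensen's inequality, the boundary term is at least $|\partial G_0|\Psi(r)$. Integrating along rays outside $B(0,R)$, and using the trace and Poincaré inequalities inside,
$$|s-r|\le\omega_n^{-1/n}L^{1/n'}\|\nabla w\|_{L^n(B(0,\rho)\setminus B(0,R))}+C\|\nabla w\|_{L^n(B(0,R)\setminus G_0)}.$$
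The discrete Hölder inequality gives $\int|\nabla w|^n\ge\omega_n(L+C)^{1-n}|s-r|^n$, and the claim follows. ∎

The next lemma removes $\xi$ from the increments of $E$ at the price of a shift. It uses the truncation inequality behind complete accretivity [BC91].

**Lemma 5.2.** *Let $s,t\in\mathbb R$ and $\delta=\varepsilon|\xi|$. For at least one choice of the sign,*
$$E(t,\xi)-E(s,\xi)\ge E(t\pm\delta,0)-E(s\pm\delta,0).$$

*Proof.* Let $E[g]$ be the minimum of $\mathcal E$ with affine boundary values $g$. We claim that, if $g_1\le g_2$ on $\partial B$ and $h\ge0$ is a constant, then
$$E[g_1+h]+E[g_2]\le E[g_1]+E[g_2+h].$$
Let $v_1,v_2$ be the minimizers for $g_1$ and $g_2+h$, and let $\vartheta=\min\{(v_2-v_1)_+,h\}$. The functions $v_1+\vartheta$ and $v_2-\vartheta$ have boundary values $g_1+h$ and $g_2$. At almost every point their gradients are $\nabla v_1$ and $\nabla v_2$, in some order. By convexity, $\Psi(v_1+\vartheta)+\Psi(v_2-\vartheta)\le\Psi(v_1)+\Psi(v_2)$. This proves the claim.

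If $t\ge s$, apply it with $g_1=s-\delta$, $g_2=s+\xi\cdot x$ and $h=t-s$. If $t<s$, apply it with $g_1=t+\xi\cdot x$, $g_2=t+\delta$ and $h=s-t$. ∎

### 5.2 Estimates away from the particle

Let $T=\{\varepsilon/8<|x|<\varepsilon/4\}$. We will use Lieberman's Harnack inequality [Lie91] in the following form. Assume that $0<g_0\le tg'(t)/g(t)\le g_1$, that $\mathbf a(q)\cdot q\ge c|q|g(|q|)$ and that $|\mathbf a(q)|\le Cg(|q|)$. Then every bounded nonnegative solution of $\operatorname{div}\mathbf a(\nabla Z)=0$ in $B_{2r}$ satisfies $\sup_{B_r}Z\le K\inf_{B_r}Z$, where $K$ depends only on $n,g_0,g_1,c,C$.

**Lemma 5.3.** *Let $M=|s|+|\xi|$. Then*
$$\int_{B\setminus G}|\nabla z_{s,\xi}|^p\le C\varepsilon^nM^p,\qquad\int_T\varphi_{|\xi|}(|\nabla z_{s,\xi}|)\le C\varepsilon^{n+1+\theta}M^p.$$

*Proof.* Write $z=z_{s,\xi}$, $\varphi=\varphi_{|\xi|}$ and $B_*=B(0,Ra_\varepsilon)$. Let $\zeta_\varepsilon$ be the $p$-capacitary potential of $B_*$ in $B$. The choice of $a_\varepsilon$ gives $\int|\nabla\zeta_\varepsilon|^p\le C\varepsilon^n$. The competitor $(1-\zeta_\varepsilon)(s+\xi\cdot x)$ yields the first estimate.

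By truncation $|v_{s,\xi}|\le M$, so $|z|\le2M$. In $B\setminus\overline{B_*}$, the function $z$ solves
$$\operatorname{div}\mathbf a(\nabla z)=0,\qquad\mathbf a(q)=A(\xi+q)-A(\xi).$$
By (4.1) and (4.2), Harnack's inequality applies with $g=\varphi'$, uniformly in $\xi$.

Let $Z$ solve the same equation with $Z=2M$ on $\overline{B_*}$ and $Z=0$ on $\partial B$. By comparison, $0\le Z\le 2M$ and $z\le Z$. Testing with $Z-2M\zeta_\varepsilon$ and using Young's inequality,
$$\int_B\varphi(|\nabla Z|)\le C\int_B\varphi(2M|\nabla\zeta_\varepsilon|)\le C\varepsilon^nM^p.$$
Let $k=\min_{|x|=\varepsilon/16}Z$. Testing with $\min\{Z,k\}-\frac k{2M}Z$ (we may assume $M>0$), we get
$$\int_B\varphi(|\nabla\min\{Z,k\}|)\le C\frac kM\int_B\varphi(|\nabla Z|)\le Ck\,\varepsilon^nM^{p-1}.$$
The function $\min\{Z,k\}$ equals $k$ on $B(0,\varepsilon/16)$ and vanishes on $\partial B$. Hence the mean over $B$ of the modulus of its gradient is at least $c\varkappa$, where $\varkappa=k/\varepsilon$. Jensen's inequality gives $\varphi(\varkappa)\le C\varepsilon\varkappa M^{p-1}$, that is,
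$$(|\xi|+\varkappa)^{p-2}\varkappa\le C\varepsilon M^{p-1}.$$
If $p\ge2$, this implies $\varkappa\le C\varepsilon^{1/(p-1)}M$. If $p<2$, it implies first $\varkappa\le CM$ and then $\varkappa\le C\varepsilon M$. In both cases
$$\varphi(\varkappa)\le C\varepsilon^{1+\theta}M^p.$$

By Harnack's inequality $Z\le Ck$ on $\{|x|=\varepsilon/16\}$, and by comparison the same holds for $|x|\ge\varepsilon/16$. Likewise, $-z$ is bounded by the barrier $Z(-x)$, which corresponds to $-\xi$. Thus $|z|\le C\varepsilon\varkappa$ for $|x|\ge\varepsilon/16$.

Finally, take a cut-off $\eta$ with $\eta=0$ on $B(0,\varepsilon/16)$, $\eta=1$ on $T$ and $|\nabla\eta|\le C/\varepsilon$. Testing the equation of $z$ with $\eta^mz$,
$$\int\eta^m\varphi(|\nabla z|)\le C\int\eta^{m-1}\varphi'(|\nabla z|)\varkappa\le C\mu\int\eta^m\varphi(|\nabla z|)+C\mu^{1-m}\varepsilon^n\varphi(\varkappa)$$
for $0<\mu<1$. The last step follows from (4.3), distinguishing whether or not $\varkappa\le\mu\eta|\nabla z|$. We conclude by taking $\mu$ small. ∎

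### 5.3 A lower bound for the energy

Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $B(0,\varepsilon/8)$ and $|\nabla\chi|\le C/\varepsilon$. We use it to make functions constant around the particle, in the spirit of the joining lemma of [AB02].

**Lemma 5.4.** *Let $\mathcal E(w)<\infty$, and set $e=w-v_{s,\xi}$, $k=\langle e\rangle_T$ and $\hat e=k+(1-\chi)(e-k)$. Then*
$$\mathcal E(w)\ge E(s+k,\xi)+\int_TA(\nabla v_{s+k,\xi})\cdot\nabla\hat e.$$

*Proof.* Let $v=v_{s+k,\xi}$. The function $\tilde w=w-(\hat e-k)$ equals $w$ near $G$ and $v$ on $\partial B$. The minimality of $v$ gives
$$\int_{B\setminus G} A(\nabla v)\cdot\nabla(\tilde w-v)+\beta(\varepsilon)\int_{\partial G}\big(\Psi(w)-\Psi(v)\big)\ge0.$$
By convexity of $|\cdot|^p$, it follows that $\mathcal E(w)-\mathcal E(v)\ge\int A(\nabla v)\cdot\nabla(w-\tilde w)$. ∎

## 6 Regularity of the homogenized solution

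In this section and the next we assume $\|f\|_{L^{p'}}\le1$. The exponents in the following lemma are those of Simon [Sim81]. We include a proof because we need the estimate in terms of $D$.

**Lemma 6.1.** *The function $u$ has a compactly supported extension $\bar u$ such that $\|\bar u\|_{W^{1,p}(\mathbb R^n)}\le C$ and $\|\nabla\bar u(\cdot+y)-\nabla\bar u\|_{L^p}\le C|y|^\theta$ for small $|y|$. Furthermore,*
$$\sum_j\int_{Y^j}\varphi_{|\xi_j|}(|\nabla u-\xi_j|)\le C\varepsilon^{1+\theta},\qquad\sum_j\int_{Y^j}\Big(|\nabla u-\xi_j|^p+\frac{|u-\ell_j|^p}{\varepsilon^p}\Big)\le C\varepsilon^{p\theta}.\tag{6.1}$$

*Proof.* By Lemma 4.1, $\|u\|_{W^{1,p}}\le C$ and $\|\Delta_pu\|_{L^{p'}}\le C$.

*Reflection.* The normal $\nu$ is Lipschitz, and $|\nu(x)\cdot(y-x)|\le C|y-x|^2$ for $x,y\in\partial\Omega$. Whitney's extension theorem [Ste70, Chapter VI] therefore provides a $C^{1,1}$ map $\mathcal R$ with $\mathcal Rx=x$ and $D\mathcal R=I-2\nu\otimes\nu$ on $\partial\Omega$. It maps a thin exterior collar $\Sigma$ diffeomorphically onto an interior one.

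Set $\bar u=-u\circ\mathcal R$ in $\Sigma$ and $\Omega'=\overline\Omega\cup\Sigma$. For $\phi\in C_c^\infty(\Omega')$, test (3.3) with $\phi-\phi\circ\mathcal R^{-1}$, the second term being extended by zero. We find $-\operatorname{div}F=g$ in $\Omega'$, where $\|g\|_{L^{p'}}\le C$ and
$$F=(Q\nabla\bar u\cdot\nabla\bar u)^{\frac{p-2}2}Q\nabla\bar u,\qquad Q=\begin{cases}I&\overline\Omega,\\|\det D\mathcal R|^{2/p}(D\mathcal R^{T}D\mathcal R)^{-1}&\Sigma.\end{cases}$$
The matrix $Q$ is Lipschitz and uniformly positive definite in $\Omega'$.

*Difference quotients.* Let $\tau_yw=w(\cdot+y)-w$. Take $\zeta\in C_c^\infty(\Omega')$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline\Omega$. Put
$$N=\int\zeta^2D(\nabla\bar u(\cdot+y),\nabla\bar u),\qquad\Lambda=\|\zeta\nabla\tau_y\bar u\|_{L^p}.$$
As in (4.4), $\Lambda\le CN^{1/m}$. Testing with $\tau_{-y}(\zeta^2\tau_y\bar u)$ gives
$$\int\zeta^2\tau_yF\cdot\nabla\tau_y\bar u=\int g\,\tau_{-y}(\zeta^2\tau_y\bar u)-\int F\cdot\tau_{-y}\big(\tau_y\bar u\,\nabla(\zeta^2)\big).$$
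The left side is at least $cN-C|y|\Lambda$. Since $\|\tau_{-y}w\|_{L^p}\le|y|\|\nabla w\|_{L^p}$, the right side is at most $C|y|(\Lambda+|y|)$. Hence $N\le C|y|^{1+\theta}$ and $\Lambda\le C|y|^\theta$. Multiplying $\bar u$ by a cut-off that equals $1$ on $\overline\Omega$ and is supported in $\{\zeta=1\}$ gives the extension.

Finally, by (4.1) and Jensen's inequality, for a.e. $x\in Y^j$,
$$\varphi_{|\xi_j|}(|\nabla u(x)-\xi_j|)\le C\varphi_{|\nabla u(x)|}(|\nabla u(x)-\xi_j|)\le C\big\langle D(\nabla u(x),\nabla u(\cdot))\big\rangle_{Y^j}.$$
So the bound on $N$ gives the first part of (6.1). The second follows from (4.4) and Poincaré's inequality. ∎

We have no uniform control on $\Phi''$. The following lemma takes its place. Let
$$\Gamma_j(t)=\Phi(s_j+t)+\Phi(s_j-t)-2\Phi(s_j).$$
This function is even, nonnegative, and nondecreasing in $|t|$.

**Lemma 6.2.** $\sum_j\varepsilon^n\,\Gamma_j(\sqrt n\,\varepsilon|\xi_j|)\le C\varepsilon^{1+\theta}$.

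*Proof.* Using $\bar u$, define $s_j$, $\xi_j$ and $\Gamma_j$ for all $j\in\mathbb Z^n$. In this proof we sum over $\mathbb Z^n$. For $k=\pm ne_i$, let
$$r_j=s_{j+k}-s_j-\varepsilon k\cdot\xi_j=\varepsilon k\cdot\int_0^1\big\langle\nabla\bar u(\cdot+t\varepsilon k)-\nabla\bar u\big\rangle_{Y^j}\,dt.$$
By Lemma 6.1, $(\sum\varepsilon^n|r_j|^p)^{1/p}\le C\varepsilon^{1+\theta}$. Since $\sum\Phi(s_j)=\sum\Phi(s_{j+k})$, Lemma 4.1 and Hölder's inequality give
$$\sum\varepsilon^n\big[\Phi(s_j+\varepsilon k\cdot\xi_j)-\Phi(s_j)\big]=\sum\varepsilon^n\big[\Phi(s_{j+k}-r_j)-\Phi(s_{j+k})\big]\le C\varepsilon^{1+\theta}.$$
Add these $2n$ inequalities, and note that $\Gamma_j(\sqrt n\,\varepsilon|\xi_j|)\le\sum_{i=1}^n\Gamma_j(n\varepsilon\,\xi_j\cdot e_i)$. ∎

## 7 Proof of Theorem 3.1

Replacing $f$ by $\lambda^{1-p}f$ and $\Psi$ by $\lambda^{-p}\Psi(\lambda\,\cdot)$ divides $u_\varepsilon$, $u$ and $z_\varepsilon$ by $\lambda$. So we may assume $\|f\|_{L^{p'}}=1$. Then $J_\varepsilon(u_\varepsilon)\le0$ gives $\|\nabla u_\varepsilon\|_{L^p}\le C$. We write $\varphi_j=\varphi_{|\xi_j|}$, and we translate the objects of Section 5 to each cell without changing their names.

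**The approximate solution.** Choose $\eta_j\in C_c^\infty(Y^j)$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B^j$ and $|\nabla\eta_j|\le C/\varepsilon$. Set
$$\tilde u=u+\sum_j\eta_j(\ell_j-u),\qquad v=\tilde u+z_\varepsilon.$$
Then $v=v_{s_j,\xi_j}$ in $B^j\setminus\overline{G^j}$. By (4.5), (4.6), (6.1) and Lemma 5.3,
$$\|\nabla(\tilde u-u)\|_{L^p}\le C\varepsilon^\theta,\qquad\|\nabla z_\varepsilon\|_{L^p}+\varepsilon^{-1}\|z_\varepsilon\|_{L^p}\le C\|u\|_{W^{1,p}},\tag{7.1}$$
$$\sum_j\int_{Y^j\setminus\frac12B^j}\varphi_j(|\nabla v-\xi_j|)\le C\varepsilon^{1+\theta}.\tag{7.2}$$
Let $e=u_\varepsilon-v$ and $\mathcal D=\int_{\Omega_\varepsilon}D(\nabla u_\varepsilon,\nabla v)$. By (4.4), $\|\nabla e\|_{L^p}\le C\mathcal D^{1/m}$. In view of (7.1) and (4.5), it suffices to prove that $\mathcal D\le C\varepsilon^{1+\theta}$.

**The energy inequality.** Let $k_j=\langle e\rangle_{T^j}$ and $t_j=s_j+k_j$. Define $\hat e$ as in Lemma 5.4 in each $B^j$, and $\hat e=e$ in $\Omega_\varepsilon^\circ$. Then $\hat e\in W^{1,p}_0(\Omega)$, $\hat e=k_j$ on $\frac12B^j$, and
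$$\|\nabla\hat e\|_{L^p}^p+\sum_j\varepsilon^n|k_j|^p\le C\|\nabla e\|_{L^p}^p,\qquad\sum_j\varepsilon^n(|s_j|+|t_j|+|\xi_j|)^p\le C.\tag{7.3}$$
Let $q=\nabla v_{t_j,\xi_j}$ in $T^j$ and $q=\nabla\tilde u$ elsewhere. Using convexity in $\Omega_\varepsilon^\circ$ and Lemma 5.4 in the balls,
$$J_\varepsilon(u_\varepsilon)-J_\varepsilon(v)\ge\int_\Omega A(q)\cdot\nabla\hat e+\sum_j\big[E(t_j,\xi_j)-E(s_j,\xi_j)\big]-\int_{\Omega_\varepsilon}fe.$$
On the other hand, the minimality of $u_\varepsilon$ and (4.1) give $J_\varepsilon(v)-J_\varepsilon(u_\varepsilon)\ge c\mathcal D$. Testing (3.3) with $\hat e$, we arrive at $c\mathcal D\le I_1+I_2+I_3$, where
$$I_1=\int_\Omega\big(A(\nabla u)-A(q)\big)\cdot\nabla\hat e,$$
$$I_2=\sum_j\Big[k_j\int_{Y^j}H(u)-E(t_j,\xi_j)+E(s_j,\xi_j)\Big],$$
$$I_3=\int_\Omega H(u)\hat e-\sum_jk_j\int_{Y^j}H(u)+\int_{\Omega_\varepsilon}fe-\int_\Omega f\hat e.$$

**Estimate of $I_1$.** The integrand vanishes outside the sets $U^j=Y^j\setminus\frac12B^j$. On $U^j$,
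$$|A(\nabla u)-A(q)|\le C\varphi_j'(|\nabla u-\xi_j|)+C\varphi_j'(|q-\xi_j|).$$
By Lemma 5.3 and (7.3), estimate (7.2) also holds with $q$ in place of $\nabla v$. Young's inequality and (6.1) then yield
$$I_1\le\mu\sum_j\int_{U^j}\varphi_j(|\nabla\hat e|)+C_\mu\varepsilon^{1+\theta}.$$
By (4.6), (4.1) and (4.2),
$$\int_{U^j}\varphi_j(|\nabla\hat e|)\le C\int_{U^j}\varphi_j(|\nabla e|)\le C\int_{U^j}\Big(D(\nabla u_\varepsilon,\nabla v)+\varphi_j(|\nabla v-\xi_j|)\Big).$$
Thus $I_1\le C\mu\mathcal D+C_\mu\varepsilon^{1+\theta}$.

**Estimate of $I_2$.** Let $\delta_j=\varepsilon|\xi_j|$. By Lemmas 5.2 and 5.1 and by (7.3), with signs depending on $j$,
$$I_2\le\sum_j\int_{Y^j}\big[k_jH(u)-\Phi(t_j\pm\delta_j)+\Phi(s_j\pm\delta_j)\big]+C\varepsilon^{p'}.$$
By convexity, $\Phi(t_j\pm\delta_j)\ge\Phi(u)+H(u)(s_j\pm\delta_j-u)+H(u)k_j$. So the integrand is at most
$$\Phi(s_j\pm\delta_j)-\Phi(u)-H(u)(s_j\pm\delta_j-u).$$
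This quantity is nonnegative for both signs, so we may bound it by the sum of the two. Now use $H(u)(u-s_j)\le\Phi(2u-s_j)-\Phi(u)$ and $\langle\Phi(u)\rangle_{Y^j}\ge\Phi(s_j)$. We obtain
$$I_2\le\sum_j\varepsilon^n\Gamma_j(\delta_j)+2\sum_j\int_{Y^j}\big[\Phi(2u-s_j)-\Phi(s_j)\big]+C\varepsilon^{p'}.$$
By Lemma 4.1 and (6.1), replacing $u$ by $\ell_j$ in the second sum costs at most $C\varepsilon^{1+\theta}$. By the symmetry of the cell,
$$2\int_{Y^j}\big[\Phi(2\ell_j-s_j)-\Phi(s_j)\big]=\int_{Y^j}\Gamma_j\big(2\xi_j\cdot(x-\varepsilon j)\big)\le\varepsilon^n\Gamma_j(\sqrt n\,\varepsilon|\xi_j|).$$
Since $p'\ge1+\theta$, Lemma 6.2 gives $I_2\le C\varepsilon^{1+\theta}$.

**Estimate of $I_3$.** We have
$$I_3=\sum_j\int_{Y^j}H(u)(\hat e-k_j)+\int_{\Omega\setminus\bigcup Y^j}H(u)\hat e+\sum_j\int_{B^j\setminus G^j}f\chi(e-k_j)-\sum_jk_j\int_{G^j}f.$$
Each term is at most $C\varepsilon\|\nabla e\|_{L^p}$:

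- For the first and third, use Poincaré's inequality in each cell.
- For the second, use Friedrichs' inequality in the layer of width $\sqrt n\,\varepsilon$ along $\partial\Omega$.
- For the last, use (7.3) and $(a_\varepsilon/\varepsilon)^{n/p}\le C\varepsilon$.

Hence $I_3\le C\varepsilon\mathcal D^{1/m}\le\mu\mathcal D+C_\mu\varepsilon^{1+\theta}$. Taking $\mu$ small, we get $\mathcal D\le C\varepsilon^{1+\theta}$. ∎

## 8 Optimality of the rate

### 8.1 The gradient

*Proof of Theorem 3.2 i).* If $\Phi(s)=0$ then $\Psi(s)=0$. As $\sigma\not\equiv0$, there is therefore some $s$ with $H(s)\ne0$. Take a radial function $u=\Theta(|x-x_0|)\in C_c^1(\Omega)$ with $\Theta=s$ near $0$ and $A(\Theta')$ smooth. Set $f=-\Delta_pu+H(u)$.

Choose $\phi\in C_c^\infty(\Omega)$ with $\int H(u)\phi\neq0$. We take it supported where $\nabla u=0$ if $p\ge2$, and where $\nabla u\ne0$ if $p<2$. In both cases, on $\operatorname{supp}\phi$,
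$$|A(\nabla u_\varepsilon)-A(\nabla u)|\le C|\nabla(u_\varepsilon-u)|^{1/\theta}.$$
Let $\zeta$ be a smooth $Y$-periodic function of mean $1$ that vanishes near $\overline{B(0,1/4)}$. Test both equations with $\psi=\varepsilon\zeta(x/\varepsilon)\phi(x)$:
$$\int_{\Omega_\varepsilon^\circ}\big(A(\nabla u_\varepsilon)-A(\nabla u)\big)\cdot\nabla\psi=\int H(u)\psi=\varepsilon\Big(\int H(u)\phi+o(1)\Big).$$
Since $|\nabla\psi|\le C$ and $1/\theta\le p$, Hölder's inequality completes the proof. ∎

### 8.2 The solution when $p>2$

Where $u$ is constant, the homogenized operator degenerates. The microscopic one does not, because the particles create gradients of order $\varepsilon^\theta$. So the two problems respond differently to a small change of the source.

*Proof of Theorem 3.2 ii) for $p>2$.* Take $\Psi(r)=|r|$. Then $H=h:=|\partial G_0|$ on some half line $[s_0,\infty)$. For $p=n$ this follows from (3.4). For $p<n$, replace $\Psi(r)$ by $r$ in (3.1). The minimizer $w$ then solves a Neumann problem with constant data, independent of $s$. It is bounded on $\partial G_0$ by Stampacchia's truncation argument. Since $|r|\ge r$, it is also the minimizer for $\Psi(r)=|r|$ when $s\ge\sup_{\partial G_0}w$.

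Fix cubes $\omega\Subset\omega'\Subset\Omega$ with sides parallel to the axes. Take $u^0\in C_c^\infty(\Omega)$ equal to $s_0$ on $\omega'$, and $0\le\phi\in C_c^\infty(\omega)$ with $\phi\not\equiv0$. For $t\in(0,1)$ to be chosen, set
$$u^1=u^0+t\varepsilon^\theta\phi,\qquad f^i=-\Delta_pu^i+H(u^i)\quad(i=0,1).$$
The $f^i$ are uniformly bounded, $f^0=h$ in $\omega'$, and $f^1-f^0=-t^{p-1}\varepsilon\Delta_p\phi$. Let $u_\varepsilon^i$ be the corresponding solutions of (1.1), and $d=u_\varepsilon^1-u_\varepsilon^0$. By monotonicity, $\int D(\nabla u_\varepsilon^1,\nabla u_\varepsilon^0)\le Ct^{p-1}\varepsilon\|\nabla d\|_{L^p}$. Hence
$$\|\nabla d\|_{L^p}^p\le C\int D(\nabla u_\varepsilon^1,\nabla u_\varepsilon^0)\le C(t\varepsilon^\theta)^p.\tag{8.1}$$

Let $\omega_\varepsilon$ be the box formed by the cells that meet $\omega$, with the balls $B^j$ removed. Put $F=\varepsilon^{-1}A(\nabla u_\varepsilon^0)$. We claim that
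$$|\{x\in\omega_\varepsilon:|F|<\delta\}|\le\frac C{\log(1/\delta)},\qquad 0<\delta<\tfrac12.\tag{8.2}$$
This is a quantitative form of the fact that such critical sets are negligible [Lou08].

To prove it, note that $-\operatorname{div}F=h/\varepsilon$ in $\omega'\cap\Omega_\varepsilon$. By Theorem 3.1 and Lemma 5.3, $F$ is bounded in $L^{p'}(\omega'\setminus\bigcup\frac12B^j)$. The local estimate of Cianchi and Maz'ya [CM18, Theorem 2.1], after scaling, gives $F\in W^{1,2}_{loc}$ and
$$\langle|\nabla F|\rangle_{B_r}\le C\big(h/\varepsilon+r^{-1}\langle|F|\rangle_{B_{2r}}\big)\qquad\text{if }B_{2r}\Subset\omega'\cap\Omega_\varepsilon.$$
Let $\omega_\varepsilon^+$ be the $\varepsilon/64$-neighbourhood of $\omega_\varepsilon$. Cover it, with bounded overlap, by balls of radius $\varepsilon/32$ centered in $\omega_\varepsilon$. This gives $\varepsilon\int_{\omega_\varepsilon^+}|\nabla F|\le C$.

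Take $0\le\zeta\in C_c^\infty(\omega_\varepsilon^+)$ with $\zeta=1$ on $\omega_\varepsilon$ and $|\nabla\zeta|\le C/\varepsilon$. Let $\psi(r)$ equal $1$ for $r\le\delta$, equal $0$ for $r\ge\sqrt\delta$, and be affine in $\log r$ in between. Then $r|\psi'(r)|\le2/\log(1/\delta)$, and
$$h\int\zeta\psi(|F|)=\varepsilon\int F\cdot\nabla\big(\zeta\psi(|F|)\big)\le C\sqrt\delta+\frac C{\log(1/\delta)}.$$
This proves (8.2).

Where $|F|\ge\delta$ we have $D(\nabla u_\varepsilon^1,\nabla u_\varepsilon^0)\ge(\delta\varepsilon)^{\theta(p-2)}|\nabla d|^2$. So (8.1), (8.2) and Hölder's inequality give
$$\int_{\omega_\varepsilon}|\nabla d|\le Ct\varepsilon^\theta\Big[(t\delta^{-\theta})^{\frac{p-2}2}+\big(\log(1/\delta)\big)^{-1/p'}\Big].$$
Let $[w]=\inf_{k\in\mathbb R}\|w-k\|_{L^1(\omega_\varepsilon)}$. Extending into the balls, we see that $[d]\le C\int_{\omega_\varepsilon}|\nabla d|$. On the other hand, $[u^1-u^0]\ge c_1t\varepsilon^\theta$ for small $\varepsilon$, with $c_1>0$ independent of $t$.

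Fix first $\delta$ and then $t$ so small that $[d]\le\frac12c_1t\varepsilon^\theta$. Then
$$[u_\varepsilon^0-u^0]+[u_\varepsilon^1-u^1]\ge\tfrac12c_1t\varepsilon^\theta,$$
so one of $f^0,f^1$ has the required property. ∎

### 8.3 The solution when $p\le2$

Here we use a resonance. We modify $\sigma$ on a set of values that the homogenized solution takes, but that the traces on most particles avoid.

*Proof of Theorem 3.2 ii) for $p\le2$.* Now $\theta=1$ and (3.4) holds. We consider two graphs $\sigma_i=\kappa|\partial G_0|^{-1}A\circ\gamma_i$, with $\gamma_i$ increasing. Their strange terms are
$$H_i(s)=\kappa A(\gamma_i(r)),\qquad\text{where } r+\gamma_i(r)=s.$$
Let $\gamma_1(r)=r$, so that $H_1(s)=\kappa A(s/2)$.

We record two facts. First, integration along rays (see [GC17, Lemma 1.4.3]) gives
$$\beta(\varepsilon)\int_{S_\varepsilon}|w|^p\le C\int_{\Omega_\varepsilon}|\nabla w|^p,\qquad w\in W^{1,p}(\Omega_\varepsilon,\partial\Omega).\tag{8.3}$$
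Second, let $\varrho\in\{\frac14,\frac38\}$, and let $w$ be $p$-harmonic in $B(\varepsilon j,\varrho\varepsilon)\setminus\overline{G^j}$, satisfying the boundary condition for $\sigma_1$ on $\partial G^j$. If $s_-\le w\le s_+$ on the outer sphere, with $|s_\pm|\le C$, then
$$s_--C\varepsilon^{p'}\le2w\le s_++C\varepsilon^{p'}\quad\text{on }\partial G^j.\tag{8.4}$$
This follows by comparison with radial solutions. Indeed, the one with outer value $s$ has a trace $r$ given by $\kappa_\varepsilon A(s-r)=\kappa A(r)$, where
$$\kappa_\varepsilon=\varepsilon^{-n}\operatorname{cap}_p\big(G^j,B(\varepsilon j,\varrho\varepsilon)\big)=\kappa\big(1+O(\varepsilon^{p'})\big).$$

**The data.** After a translation by a lattice vector, $\{|x|_\infty\le6\rho\}\subset\Omega$ for a fixed $\rho>0$. Let $\tau>0$ be small and let $\eta$ be a radial mollifier supported in the unit ball. Set
$$b(x)=\int\big|x+\tau|x|y\big|_\infty\,\eta(y)\,dy.$$
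This function is homogeneous of degree one and smooth away from $0$. It satisfies $b\ge|x|_\infty$ and $0<|\nabla b|\le C$. It equals $|x|_\infty$ in the cone $\mathcal C$ where the largest $|x_i|$ exceeds the others by more than $2\tau|x|$. Below, $c$ and $C$ do not depend on $\tau$, and $\varepsilon$ is small in terms of $\tau$.

Define $\lambda$ by $(p-1)\lambda^p=2^{1-p}\kappa$. Fix a nonincreasing $\Theta$ with $A(\Theta')\in C_c^\infty(0,5\rho)$, $\Theta(5\rho)=0$ and $\Theta(t)=e^{-\lambda t}$ on $[\rho,4\rho]$. Put
$$u^1=\Theta(b),\qquad f=-\Delta_pu^1+H_1(u^1).$$
Then $f$ is bounded uniformly in $\varepsilon$, and it vanishes in $K=\mathcal C\cap\{\rho<b<4\rho\}$. Finally, let
$$\mathcal G=\Big\{\tfrac12\Theta(t):\ 2\rho<t<3\rho,\ \operatorname{dist}(t,\varepsilon\mathbb Z)>\tfrac7{16}\varepsilon\Big\},$$
$$\delta(r)=\operatorname{dist}(r,\mathbb R\setminus\mathcal G),\qquad\gamma_2(r)=r+\tfrac12\delta(r).$$
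Let $u^i$ and $u_\varepsilon^i$ be the solutions with data $(\sigma_i,f)$. Their gradients are bounded in $L^p$ independently of $\tau$. For $u^i$ this holds because $\|f\|_{W^{-1,p'}}\le C$. For $u_\varepsilon^i$ it then follows from (3.5) and (7.1).

**The homogenized solutions differ.** If $r+\gamma_2(r)=s$, then $\gamma_2(r)=\frac s2+\frac14\delta(r)$ and $\delta(r)\simeq\delta(s/2)$. Hence
$$g:=H_2(u^1)-H_1(u^1)\simeq\delta(u^1/2).$$
So $0\le g\le C\varepsilon$. Also $\int g\phi\ge c\varepsilon$ for a fixed nonnegative bump function $\phi$ supported near $\frac52\rho e_1$.

The difference $d=u^2-u^1$ satisfies
$$-\Delta_pu^2+\Delta_pu^1+H_2(u^2)-H_2(u^1)=-g.$$
Testing with $d$ and using (4.4) gives $\|\nabla d\|_{L^p}^2\le C\varepsilon\|d\|_{L^1}$. In particular $\|\nabla d\|_{L^p}\le C\varepsilon$.

On $\operatorname{supp}\phi$, both $u^1$ and $|\nabla u^1|$ are bounded below. Since $p\le2$, we have there
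$$|A(\nabla u^2)-A(\nabla u^1)|\le C|\nabla d|,\qquad|H_2(u^2)-H_2(u^1)|\le C|d|.$$
Testing with $\phi$ gives $\|\nabla d\|_{L^p}\ge c\varepsilon$, and therefore $\|d\|_{L^1}\ge c\varepsilon$. Poincaré's inequality in each cell gives $\|d\|_{L^1(\Omega)}\le C\|d\|_{L^1(\Omega_\varepsilon^\circ)}+C\varepsilon\|\nabla d\|_{L^1}$. We conclude that
$$\|u^2-u^1\|_{L^1(\Omega_\varepsilon^\circ)}\ge c\varepsilon.\tag{8.5}$$

**The microscopic solutions are close.** Let $\nu_\varepsilon=\beta(\varepsilon)\,|\{x\in S_\varepsilon:u_\varepsilon^1(x)\in\mathcal G\}|$. We have $|\sigma_2-\sigma_1|\le C\varepsilon\mathbf 1_{\mathcal G}$. Testing with $u^2_\varepsilon-u_\varepsilon^1$ and using (4.4), (4.5) and (8.3),
$$\|u_\varepsilon^2-u_\varepsilon^1\|_{L^p(\Omega_\varepsilon)}\le C\varepsilon\,\nu_\varepsilon^{1/p'}.\tag{8.6}$$
Suppose that the statement is false. Then, along a sequence $\varepsilon\to0$, we have $\|u_\varepsilon^i-u^i\|_{L^1(\Omega_\varepsilon^\circ)}=o(\varepsilon)$ for $i=1,2$. We estimate $\nu_\varepsilon$ by dividing the particles into three groups.

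*(a) Those with $b(\varepsilon j)\notin(\frac32\rho,\frac72\rho)$.* Applying (8.4) to the cell problem gives $u^1+z_\varepsilon=\frac12u^1+O(\varepsilon)$ on $S_\varepsilon$, where $z_\varepsilon$ is the corrector of $u^1$. By (3.5) and (8.3), $\beta(\varepsilon)\int_{S_\varepsilon}|u_\varepsilon^1-\frac12u^1|^p\to0$. On these particles, $\frac12u^1$ stays at a fixed positive distance from $\mathcal G$. So they contribute $o(1)$.

*(b) The remaining ones with $Y^j\not\subset\mathcal C$.* They contribute at most $C(\tau+\varepsilon)$.

*(c) All the others.* For these, $Y^j\subset K$. By Chebyshev's inequality, after discarding $o(\varepsilon^{-n})$ of them, we have uniformly
$$\big\langle|u_\varepsilon^1-u^1|\big\rangle_{Y^j\setminus B^j}=o(\varepsilon).$$
In $Y^j\setminus\overline{B^j}$, the function $u_\varepsilon^1-u^1(\varepsilon j)$ is $p$-harmonic and the mean of its modulus is $O(\varepsilon)$. The interior gradient estimate gives $|\nabla u_\varepsilon^1|\le C$ for $\frac5{16}\varepsilon<|x-\varepsilon j|<\frac7{16}\varepsilon$. Hence $u_\varepsilon^1-u^1=o(\varepsilon)$ uniformly on the sphere $|x-\varepsilon j|=\frac38\varepsilon$.

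By (8.4), at each point of $\partial G^j$ we have $2u_\varepsilon^1=\Theta(t)$ for some $t$ with
$$\big|t-\varepsilon|j|_\infty\big|\le\tfrac38\varepsilon+o(\varepsilon).$$
Thus $u_\varepsilon^1\notin\mathcal G$ on $\partial G^j$, and this group contributes $o(1)$.

It follows that $\limsup\nu_\varepsilon\le C\tau$. Then (8.5) and (8.6) give $c\le C\tau^{1/p'}$, which is a contradiction if $\tau$ was fixed small enough. ∎
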